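\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\T{\mathbb T}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\P{\mathbb P}
\DeclareMathOperator{\re}{Re}

\title{\textsc{A short proof of recurrence for planar random walks
in a stratified quasi-periodic environment}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short direct proof of Br\'emont's recurrence theorem for planar Markov chains
whose horizontal drifts are sampled along an irrational rotation. It uses one energy
identity, one test function and the Denjoy--Koksma inequality, and it applies to every
centered drift of bounded variation.
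\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\textit{AMS 2020 subject classifications:
37E10, 60J10, 60K37.}\\
\textit{Key words and phrases: Markov chain, recurrence, stratified environment,
irrational rotation, energy estimate.}}}

\section{Introduction}

This note is about the recurrence of planar Markov chains whose transition probabilities
depend only on the height. Such chains go back to the work of Matheron and de Marsily
\cite{mama} on transport in layered porous media, and to its lattice counterpart, due to
Campanino and Petritis \cite{cp}.

\medskip
The setting is that of Br\'emont \cite{jb4}. Each height $n\in\Z$ carries three numbers
$\alpha_n,\beta_n,\gamma_n$ of sum one and a probability measure $\mu_n$ on $\Z$. The
following is assumed throughout.

\begin{hyp}\label{hypo}
There is $\eta>0$ such that, for all $n\in\Z$, we have $\alpha_n,\beta_n,\gamma_n\geq\eta$,
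$\mu_n(0)\leq1-\eta$, and $\mu_n(r)=0$ whenever $|r|\geq1/\eta$.
\end{hyp}

\noindent
The walk $S_k=(X_k,Y_k)$ starts from the origin of $\Z^2$ and has transitions
$$(m,n)\overset{\alpha_n}{\longrightarrow}(m,n+1),\qquad
(m,n)\overset{\beta_n}{\longrightarrow}(m,n-1),\qquad
(m,n)\overset{\gamma_n\mu_n(r)}{\longrightarrow}(m+r,n).$$
It is recurrent exactly when $G:=\sum_{k\geq0}\P(S_k=(0,0))$ is infinite. We write
$\varepsilon_n=\sum_r r\mu_n(r)$. The model is called \emph{vertically flat} when
$\alpha_n=\beta_n$ for all $n$.

\medskip
We recall some earlier work. When each horizontal line is a one-way street, Campanino and
Petritis \cite{cp} proved recurrence for alternating orientations and transience for
independent fair ones. Orientations generated by a dynamical system were studied by
Guillotin-Plantard and Le Ny \cite{GPLN}. Br\'emont obtained a necessary and sufficient
condition for recurrence, in \cite{jb1} for the vertically flat model and in \cite{jb2}
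for the general one. It comes from the Chung--Fuchs criterion and a fine analysis of a
characteristic function, expanded as a continued fraction. The condition is the divergence
of a series built from the inverses of two dispersion functions. In \cite{jb4}, he estimated
these functions for environments defined by an irrational rotation. This gave the
recurrence theorem for the vertically flat model \cite[Theorem 3.2]{jb4}, and a companion
theorem for the general model \cite[Theorem 4.3]{jb4}.

\medskip
Our purpose is to prove the first of these theorems without the criterion of
\cite{jb1,jb2} and without dispersion functions. The whole proof consists of Section
\ref{prel} and Section \ref{flatproof}, and the only result it quotes is the
Denjoy--Koksma inequality. We take a Fourier transform in the horizontal variable and
bound the Green function from below, at each frequency, by testing its equation against a
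tent function. A tent is an average of indicators of intervals, so the required
cancellation is simply that of an ergodic sum over an interval. Section \ref{general}
proves the companion theorem, also without the criterion. We do not recover the criterion
itself, nor the transient examples of \cite[Propositions 3.3 and 4.5]{jb4}.

\medskip
Bounding the resolvent of a non-reversible chain with a test function is a known method;
see Landim, Quastel, Salmhofer and Yau \cite{LQSY}, the book \cite[Theorem 4.1]{KLO}, and
Gaudilli\`ere and Landim \cite{GL}. Lemma \ref{energy} below is a fixed-frequency form of
\cite[Lemma 2.8]{GL}, which we prove from scratch. Bou-Rabee and Peres \cite{BP} recently
used the opposite bound, also frequency by frequency, to show that the randomly oriented
Manhattan lattice is transient. The horizontal Fourier transform is already the starting
point of \cite{jb1,jb2}, and we take from \cite{jb4} the idea of working at the multiples
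of the denominators of the angle.

\section{Preliminaries}\label{prel}

Let $\T=\R/\Z$ and $Tx=x+\theta$, where $\theta=[0,a_1,a_2,\dots]$ is irrational. The
denominators of its convergents satisfy $q_{-1}=0$, $q_0=1$ and
$q_j=a_jq_{j-1}+q_{j-2}$. We put $A_j=a_1+\dots+a_j$, with $A_0=0$. For $f:\T\to\R$, we
write $Tf=f\circ T$ and define $(f_n)_{n\in\Z}$ by $f_0=0$ and $f_{n+1}-f_n=T^nf$. Thus
$f_{n+p}=f_n+T^nf_p$.

\medskip
Suppose that $f$ has finite total variation $V(f)$ (we say that $f$ is BV) and is
centered, that is $\int_\T f(x)\,dx=0$. The Denjoy--Koksma inequality
\cite[Chapter VI]{herman} states that
\begin{equation}\label{dk}
|f_{q_j}(x)|\leq V(f),\qquad j\geq0,\ x\in\T.
\end{equation}
An integer $0\leq\ell<q_j$, with $j\geq1$, can be written $sq_{j-1}+r$ with
$0\leq s\leq a_j$ and $0\leq r<q_{j-1}$. Induction on $j$ therefore gives the classical
bound
\begin{equation}\label{ostro}
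|f_\ell(x)|\leq V(f)A_j,\qquad 0\leq\ell<q_j,\ x\in\T.
\end{equation}

We turn to the walk, in any environment satisfying Hypothesis \ref{hypo}. Define
$$b_n=\gamma_n\varepsilon_n/\alpha_n,\qquad \rho_0=1,\qquad
\rho_n/\rho_{n-1}=\beta_n/\alpha_n,\qquad n\in\Z.$$
In the vertically flat model, $\rho_n=1$ for all $n$. For finitely supported
$u,\psi:\Z\to\C$ and $t>0$, let $\nabla u(n)=u(n+1)-u(n)$ and
$$\langle u,\psi\rangle=\sum_n\frac{u(n)\psi(n)}{\rho_n},\qquad
\|u\|^2=\langle u,\bar u\rangle,\qquad
\|u\|_t^2=\|\nabla u\|^2+t^2\|u\|^2.$$
The effect of the drift on $\psi$ is measured by the seminorm
$$\Gamma_t(\psi)=\sup_{u\neq0}\frac{t\,|\langle bu,\psi\rangle|}{\|u\|_t},$$
the supremum being over finitely supported $u$. The letters $c$ and $C$ denote positive
constants which may change from line to line. They depend only on $\eta$ and, in later
sections, on the functions defining the environment.

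\begin{lemma}\label{energy}
There is a measurable function $R:(0,\eta]\to[0,\infty]$ such that
$\int_0^\eta R(t)\,dt\leq2\pi G$ and
$$R(t)\geq\frac{c}{\|\psi\|_t^2+\Gamma_t(\psi)^2}$$
for every $t\in(0,\eta]$ and every finitely supported $\psi$ with $\psi(0)=1$.
\end{lemma}

\begin{proof}
Let $N\geq1$ and $\tau=\min\{k:|Y_k|\geq N\}$. Since $\alpha_n\geq\eta$, this time has
finite mean from any starting point. For $t\in\R$, set
$$u(n)=u_{N,t}(n)=\E_{(0,n)}\sum_{0\leq k<\tau}e^{itX_k}1_{\{Y_k=0\}}.$$
This function vanishes for $|n|\geq N$. Integration in $t$ selects the visits to the
origin, so
\begin{equation}\label{fourier}
\int_{-\pi}^{\pi}\re u_{N,t}(0)\,dt\leq2\pi G.
\end{equation}
Let $\hat\mu_n(t)=\sum_r\mu_n(r)e^{itr}$. Conditioning on the first step gives, for
$|n|<N$,
$$u(n)=1_{\{n=0\}}+\alpha_nu(n+1)+\beta_nu(n-1)+\gamma_n\hat\mu_n(t)u(n).$$
With $\kappa_n=\gamma_n(1-\hat\mu_n(t))/\alpha_n$, division by $\alpha_n\rho_n$ turns this
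into
$$\frac{\nabla u(n-1)}{\rho_{n-1}}-\frac{\nabla u(n)}{\rho_n}
+\frac{\kappa_nu(n)}{\rho_n}=\frac{1_{\{n=0\}}}{\alpha_0}.$$
Hence, for every $\psi$ supported in $(-N,N)$,
\begin{equation}\label{weak}
\langle\nabla u,\nabla\psi\rangle+\langle\kappa u,\psi\rangle=\psi(0)/\alpha_0.
\end{equation}
Taking $\psi=\bar u$ and real parts, we get the energy identity
\begin{equation}\label{ident}
\|\nabla u\|^2+\langle(\re\kappa)u,\bar u\rangle=\re u(0)/\alpha_0.
\end{equation}
As $\re\kappa_n\geq0$, we have $\re u(0)\geq0$ for all $t$. Put
$R(t)=\liminf_{N\to\infty}\re u_{N,t}(0)$. Fatou's lemma and \eqref{fourier} give the
first assertion.

Now let $0<t\leq\eta$. By Hypothesis \ref{hypo} and Taylor's formula,
$$\re\kappa_n\geq\eta^2t^2/4,\qquad|\kappa_n+itb_n|\leq t^2/(2\eta^3).$$
The first bound and \eqref{ident} give $\|u\|_t^2\leq C\re u(0)$. If $\psi(0)=1$ and $N$
is large, the second bound and \eqref{weak} give
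$$1\leq\|\nabla u\|\,\|\nabla\psi\|+Ct^2\|u\|\,\|\psi\|+t|\langle bu,\psi\rangle|
\leq C\sqrt{\re u(0)}\,\big(\|\psi\|_t+\Gamma_t(\psi)\big).$$
Square this inequality and let $N\to\infty$.
\end{proof}

\section{The quasi-periodic vertically flat model}

Here is the main theorem.

\begin{thm}\label{thm1}
Let $\theta=[0,a_1,a_2,\dots]\notin\Q$ satisfy
$$\sum_{j\geq1}\frac{\log(1+a_j)}{a_1+\dots+a_j}=+\infty.$$
Let $f:\T\to\R$ be BV and centered, and let $x\in\T$. Under Hypothesis \ref{hypo},
suppose that $\alpha_n=\beta_n$ and $\varepsilon_n\gamma_n/(1-\gamma_n)=f(x+n\theta)$ for
all $n\in\Z$. Then the random walk is recurrent.
\end{thm}

\begin{remark}
A piecewise Lipschitz function is BV, so this statement contains \cite[Theorem 3.2]{jb4}.
The case $f=(1_{[0,1/2)}-1_{[1/2,1)})/2$, $x=0$, is \cite[Proposition 1.5]{jb1}. Some
condition on $\theta$ is needed, by \cite[Proposition 3.3]{jb4}.
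\end{remark}

\subsection{Proof of Theorem \ref{thm1}}\label{flatproof}

We have $\rho_n=1$ and $b_n=2f(T^nx)$.

\medskip
\noindent\textit{Step 1: the test function.}
Let $j\geq1$, $1\leq m\leq a_j$ and $L=mq_{j-1}$, so that $L\leq q_j$. Consider an
interval $I=\{k,\dots,k+L-1\}$ and put $y=T^kx$. For finitely supported $u$, summation by
parts gives
$$\tfrac12\langle bu,1_I\rangle
=f_L(y)\,u(k+L-1)-\sum_{\ell=1}^{L-1}f_\ell(y)\,\nabla u(k+\ell-1).$$
Here $|f_L(y)|\leq mV(f)$ by \eqref{dk}, and $|f_\ell(y)|\leq A_jV(f)$ by \eqref{ostro}.
Moreover, for every $n$,
$$|u(n)|^2=\sum_{p\geq n}\big(|u(p)|^2-|u(p+1)|^2\big)
\leq2\|u\|\,\|\nabla u\|\leq\|u\|_t^2/t.$$
Applying the Cauchy--Schwarz inequality to the sum over $\ell$, we obtain
\begin{equation}\label{interval}
\Gamma_t(1_I)\leq2V(f)\big(m\sqrt t+tA_j\sqrt L\big).
\end{equation}
The tent $\psi(n)=(1-|n|/L)_+$ is the average of $1_I$ over the $L$ such intervals $I$
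that contain $0$. Hence $\Gamma_t(\psi)$ obeys the bound \eqref{interval} too. Since
$\|\nabla\psi\|^2=2/L$ and $\|\psi\|^2\leq L$, Lemma \ref{energy} yields
\begin{equation}\label{tent}
R(t)\geq\frac{c}{1/L+t^2A_j^2L+tm^2},\qquad0<t\leq\eta.
\end{equation}

\noindent\textit{Step 2: integration over the frequencies.}
The intervals
$$J_j=\left[\frac{1}{q_{j-1}A_j\sqrt{1+a_j}},\ \frac1{q_{j-1}A_j}\right]$$
lie in $(0,\eta]$ for $j\geq j_0$, say. Given $j\geq j_0$ and $t\in J_j$, choose
$m=\lfloor1/(tq_{j-1}A_j)\rfloor$. Then $1\leq m^2\leq1+a_j$, so that $m\leq a_j$ and
$m^2\leq2A_j$. Also $1/(2tA_j)\leq L\leq1/(tA_j)$. The denominator in \eqref{tent} is
thus at most $5tA_j$, and
$$\int_{J_j}R(t)\,dt\geq\frac{c}{A_j}\int_{J_j}\frac{dt}{t}
=\frac{c\log(1+a_j)}{2A_j}.$$
Finally $q_{j+1}\geq q_j+q_{j-1}\geq(1+a_j)q_{j-1}$, so $J_{j+2}$ lies strictly to the
left of $J_j$. Each $t$ therefore belongs to at most two of these intervals, and
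$$4\pi G\geq\sum_{j\geq j_0}\int_{J_j}R(t)\,dt
\geq c\sum_{j\geq j_0}\frac{\log(1+a_j)}{A_j}=+\infty.$$
The walk is recurrent. \qed

\section{The quasi-periodic general case}\label{general}

Now $\theta$ is any irrational number, and $f,g:\T\to\R$ are BV, with $f$ centered. We
consider environments satisfying Hypothesis \ref{hypo} and, for some $x\in\T$,
\begin{equation}\label{env}
\beta_n/\alpha_n=e^{f(T^{n-1}x)},\qquad
\gamma_n\varepsilon_n/\alpha_n=g(T^nx),\qquad n\in\Z.
\end{equation}
Thus $\rho_n=\rho_n(x)=e^{f_n(x)}$ and $b_n=g(T^nx)$. For a function $\varphi$ on $\T$,
set $Q\varphi=e^{-f}T\varphi$. The statement below involves the measure defined by the
following result, of which only the uniqueness part enters our proof.

\begin{thm}[{\cite[Theorem 5.6 and Proposition 5.8]{cg}; see also \cite{anss}}]\label{cg}
There is exactly one Borel probability measure $\nu_f$ on $\T$ such that
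$\int Q\varphi\,d\nu_f=\int\varphi\,d\nu_f$ for all continuous $\varphi$, or equivalently
$dT\nu_f=e^{T^{-1}f}d\nu_f$.
\end{thm}

The companion of Theorem \ref{thm1} reads as follows.

\begin{thm}[{\cite[Theorem 4.3]{jb4}}]\label{thm2}
Assume Hypothesis \ref{hypo} and \eqref{env}.

\smallskip\noindent
i) If $\int g\,d\nu_f\neq0$, the random walk is transient for every $x\in\T$.

\smallskip\noindent
ii) Suppose that $g=h-Qh$ with $h$ bounded, and that one of the following holds:

1) $f=\chi-T\chi$, where $e^\chi$ is Lebesgue integrable;

2) there is $x_0\in\T$ such that $f(x_0+y)=f(x_0-y)$ for Lebesgue almost every $y$.

\noindent
Then the random walk is recurrent for Lebesgue almost every $x\in\T$.
\end{thm}

\subsection{Proof of Theorem \ref{thm2} $i)$}

We use the classical device of adding a corrector to the horizontal coordinate. After a
horizontal reflection, we may assume that $\int g\,d\nu_f>0$. The treatment of short arcs
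in the next proof follows \cite[Lemma 4.8]{jb4}, which in turn draws on \cite{cg}.

\begin{lemma}\label{corrector}
There is a bounded function $h$ on $\T$ such that $\inf(g+Qh-h)>0$.
\end{lemma}

\begin{proof}
Suppose not. In the space of bounded real functions with the supremum norm, the affine
subspace $\{g+Qh-h\}$ then misses the open convex cone $\{\varphi:\inf\varphi>0\}$. By
the Hahn--Banach theorem, there is a positive linear form $\Lambda$, with $\Lambda(1)=1$,
which is nonpositive on that subspace. Hence $\Lambda\circ Q=\Lambda$ and
$\Lambda(g)\leq0$. Let $\nu$ be the probability measure that represents $\Lambda$ on
continuous functions.

For an arc $I$ and $j\geq1$, inequality \eqref{dk} gives
$$\Lambda(1_I)=\Lambda(Q^{q_j}1_I)=\Lambda(e^{-f_{q_j}}1_{I-q_j\theta})
\leq e^{V(f)}\Lambda(1_{I-q_j\theta}).$$
Given $K$, the arcs $I-q_j\theta$, $1\leq j\leq K$, are disjoint once $I$ is short
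enough, and then $\Lambda(1_I)\leq e^{V(f)}/K$. Now a step function $\varphi$ lies
between two continuous functions, bounded by $\|\varphi\|_\infty$, which agree outside
arbitrarily short arcs around its jumps. It follows that
$\Lambda(\varphi)=\int\varphi\,d\nu$. This equality extends to uniform limits of step
functions, hence to $g$ and to $Q\varphi$ for continuous $\varphi$. Thus $\nu=\nu_f$ by
Theorem \ref{cg}, and $\int g\,d\nu_f=\Lambda(g)\leq0$, a contradiction.
\end{proof}

Take $h$ as in the lemma, and define $H:\Z\to\R$ by $H(0)=0$ and $\nabla H(n)=Qh(T^nx)$.
The process $X_k+H(Y_k)$ has bounded increments. By \eqref{env}, their conditional mean
at height $n$ is
$$\gamma_n\varepsilon_n+\alpha_n\nabla H(n)-\beta_n\nabla H(n-1)
=\alpha_n(g+Qh-h)(T^nx)\geq\eta\inf(g+Qh-h)>0.$$
By the law of large numbers for martingales with bounded increments,
$X_k+H(Y_k)\to+\infty$ almost surely. The walk is therefore transient. \qed

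\subsection{Proof of Theorem \ref{thm2} $ii)$}

Write $\asymp$ for equality up to factors bounded above and below by positive constants.
Since $f$ is bounded and satisfies \eqref{dk},
\begin{equation}\label{shift}
\rho_{k+1}(x)\asymp\rho_k(x),\qquad\rho_{k-q_j}(x)\asymp\rho_k(x),\qquad
\rho_k(Tx)\asymp\rho_k(x).
\end{equation}
Define
$$v_j(x)=\sum_{0\leq k<q_j}\rho_k(x),\qquad
w_j(x)=\sum_{0\leq k<q_j}\frac1{\rho_k(x)},\qquad
Z=\{x\in\T:v_j(x)/w_j(x)\to0\}.$$
By the Cauchy--Schwarz inequality, $v_jw_j\geq q_j^2$.

\medskip
\noindent\textit{Step 1: if the walk is transient, then $x\in Z$.}
The assumption on $g$ says that $b_n/\rho_n=h(T^nx)/\rho_n-h(T^{n+1}x)/\rho_{n+1}$.
Summing by parts,
$$\langle bu,\psi\rangle=\sum_n\frac{h(T^{n+1}x)}{\rho_{n+1}}
\big(\psi(n+1)\nabla u(n)+u(n)\nabla\psi(n)\big).$$
Therefore $\Gamma_t(\psi)\leq C\|\psi\|_t$, and Lemma \ref{energy} becomes
$R(t)\geq c/\|\psi\|_t^2$.

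Let $v'_j=\sum_{-q_j\leq k<0}\rho_k$, so that $v'_j\asymp v_j$ by \eqref{shift}. We use
the weighted tent
$$\psi(n)=\frac1{v_j}\sum_{n\leq k<q_j}\rho_k\quad(n\geq0),\qquad
\psi(n)=\frac1{v'_j}\sum_{-q_j\leq k<n}\rho_k\quad(n\leq0),$$
empty sums being zero. Then $\psi(0)=1$ and $\|\nabla\psi\|^2=1/v_j+1/v'_j$, while
$\|\psi\|^2\leq Cw_j$ by \eqref{shift}. For $j$ large, it follows that $R(t)\geq cv_j$
when $t\leq(v_jw_j)^{-1/2}$. Hence
$$\int_0^{1/q_j}R(t)\,dt\geq c\sqrt{v_j/w_j}.$$
If $G<\infty$, then $R$ is integrable and the left side tends to $0$. Thus $x\in Z$.

\medskip
\noindent\textit{Step 2: $Z$ is a null set.}
This step follows the arguments of \cite[Section 4.3]{jb4}. Under 1), Birkhoff's theorem
gives $w_j(x)=e^{-\chi(x)}\sum_{k<q_j}e^{\chi(T^kx)}=O(q_j)$ for almost every $x$. For
such $x$, the ratio $v_j/w_j\geq q_j^2/w_j^2$ stays away from $0$.

Under 2), let $\sigma x=2x_0+\theta-x$. For almost every $x$, we have
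$f(T^{-i}\sigma x)=f(T^{i-1}x)$ for all $i$, whence $\rho_{-k}(\sigma x)=1/\rho_k(x)$ for
$k\geq1$. By \eqref{shift}, $v_j(\sigma x)\asymp w_j(x)$ and
$w_j(\sigma x)\asymp v_j(x)$. So $Z\cap\sigma Z$ is null, and $Z$ has measure at most
$1/2$. But $Z$ is $T$-invariant, again by \eqref{shift}, so it is null by ergodicity.
\qed

\end{document}
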